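\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stationary distributions of generalized Fleming--Viot processes]
{A short proof of Handa's formula for stationary distributions of
generalized Fleming--Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Handa showed that certain generalized Fleming--Viot processes with beta
jump laws have a unique stationary distribution, a Dirichlet mixture of
biased and normalized stable random measures. We give a direct proof. The
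generator is applied to the logarithm of a linear functional. Averaging
the result over the stable law produces the corresponding expression for
the Fleming--Viot diffusion, whose Dirichlet mean vanishes by an
integration by parts. The argument covers all parameter measures at once
and uses neither branching processes nor analytic continuation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Few models in population genetics have an equilibrium that can be written
down. The standard examples are the Wright--Fisher diffusion with mutation,
which has a beta stationary law, and the Fleming--Viot diffusion with
parent-independent mutation, for which the beta law is replaced by the law
$\D_m$ of a Dirichlet random measure \cite{E,EK93}. In the generalized
Fleming--Viot processes of \cite{DK,Hiraba,BL}, a single event can replace
a positive fraction of the population. Handa \cite{H} found a family of
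such processes whose equilibria are still explicit. Given $0<\alpha<1$ and
a nonnull finite measure $m$ on a compact type space $E$, the generator is
\begin{equation}\label{gen}
\begin{split}
\A_{\alpha,m}\Phi(\mu)
={}&\int_0^1\frac{B_{1-\alpha,1+\alpha}(du)}{u^2}
\int_E\mu(dr)\bigl[\Phi((1-u)\mu+u\delta_r)-\Phi(\mu)\bigr]\\
&+\int_0^1\frac{B_{1-\alpha,\alpha}(du)}{(\alpha+1)u}
\int_E m(dr)\bigl[\Phi((1-u)\mu+u\delta_r)-\Phi(\mu)\bigr],
\end{split}
\end{equation}
where $\mu$ is a probability measure on $E$ and $B_{a,b}$ is the beta law
with parameters $a,b$. The two terms describe reproduction and mutation.
The main result of \cite{H}, Theorem~3.2 there, states that the unique
stationary distribution is
\begin{equation}\label{P}
P_{\alpha,m}=\int\D_m(d\nu)\,K_\nu,
\end{equation}
where
\begin{equation}\label{K}
K_\nu(\cdot):=\Gamma(\alpha+1)\,E^{Q_{\alpha,\nu}}
\bigl[\eta(E)^{-\alpha};\ \eta(E)^{-1}\eta\in\cdot\,\bigr]
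\end{equation}
and $Q_{\alpha,\nu}$ is the law of the $\alpha$-stable random measure
$\eta$ with parameter measure $\nu$.

For two types, Handa tests stationarity against the functions
$(1+tx)^{-1}$ and solves the resulting hypergeometric equation. For general
$E$ he uses the link with measure-valued branching processes with
immigration developed in \cite{Shiga,BBC,FH}. He finds the equilibrium of a
suitable branching process, transfers it to \eqref{gen} by truncation
estimates, and identifies the outcome with \eqref{P}. The transfer requires
$m(E)>1$, and the remaining cases are reached by analytic continuation of
the moments in $m(E)$. We know of no other proof of the general theorem.
Among related works, \cite{H2} studies convergence to equilibrium through
the same branching processes, \cite{G} relates $\Lambda$-Fleming--Viot
generators to the Wright--Fisher generator in a different way, and
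\cite{GM} treats two-type models driven by a mutation term alone.

Our purpose is to prove the full theorem by a direct calculation. Write
$\ip{\mu}{g}=\int g\,d\mu$, and for a positive function $g$ put
\begin{equation}\label{H}
H_\beta(\mu,g):=1-m(E)+\frac{\ip{m}{g^\beta}}{\ip{\mu}{g}^\beta}
-\frac{\ip{\mu}{g^{1+\beta}}}{\ip{\mu}{g}^{1+\beta}},
\qquad\beta\in\{\alpha,1\}.
\end{equation}
The proof consists of three identities, each a few lines long:
\begin{align}
\alpha(\alpha+1)\,\bigl(\A_{\alpha,m}\log\ip{\cdot}{g}\bigr)(\mu)
&=H_\alpha(\mu,g),\label{I1}\\
\int K_\nu(d\mu)\,H_\alpha(\mu,g)&=H_1(\nu,g^\alpha),\label{I2}\\
\int\D_m(d\nu)\,H_1(\nu,k)&=0.\label{I3}
\end{align}
Together they say that $\A_{\alpha,m}\log\ip{\cdot}{g}$ has mean zero under
$P_{\alpha,m}$. Taking $g=1-tf$ and expanding in $t$ gives stationarity.

What is new here is the use of the logarithm as a test function and the
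relation \eqref{I2}. The nearest precedent is Handa's two-type calculation
\cite[Lemma~2.2]{H}, since $(1+tx)^{-1}=1-t\,\partial_t\log(1+tx)$. The
transform of $K_\nu$ from which we derive \eqref{I2} is known \cite{VYT}
and is also used in \cite{H}. Identity \eqref{I3} is an instance of the
classical stationarity of $\D_m$ for the diffusion. The construction of the
semigroup and the uniqueness argument are the standard ones, as in
\cite{EK93,H}. All of these are proved below, so no result of \cite{H} is
assumed.

Section~\ref{sec2} evaluates two beta integrals. Section~\ref{sec3}
constructs the process and proves the theorem.

\section{The one-dimensional integrals}\label{sec2}

Fix $0<\alpha<1$. Set $(a)_n=a(a+1)\cdots(a+n-1)$, so that the $n$th moment
of $B_{a,b}$ is $(a)_n/(a+b)_n$.

\begin{lemma}\label{beta}
For $|w|<1$,
\begin{align}
\int_0^1\frac{B_{1-\alpha,\alpha}(du)}{u}\,\log(1+uw)
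&=\frac{(1+w)^\alpha-1}{\alpha},\label{b1}\\
\int_0^1\frac{B_{1-\alpha,1+\alpha}(du)}{u^2}\bigl[\log(1+uw)-uw\bigr]
&=\frac{1+(1+\alpha)w-(1+w)^{1+\alpha}}{\alpha(\alpha+1)}.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Expand the logarithm and integrate term by term, the convergence being
uniform in $u$. The coefficient of $w^n$ on the left of \eqref{b1}, for
$n\ge1$, and on the left of \eqref{b2}, for $n\ge2$, is respectively
\[
\frac{(-1)^{n-1}(1-\alpha)_{n-1}}{n!}=\frac1\alpha\binom{\alpha}{n},
\qquad
\frac{(-1)^{n-1}(1-\alpha)_{n-2}}{n!}
=\frac{-1}{\alpha(\alpha+1)}\binom{1+\alpha}{n}.
\]
Now sum the binomial series.
\end{proof}

\section{The measure-valued process}\label{sec3}

Let $E$ be a compact metric space and $\M_1(E)$ the space of Borel
probability measures on $E$, which is compact in the weak topology. Fix a
nonnull finite Borel measure $m$ on $E$, and write $\theta=m(E)>0$ and
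$\A=\A_{\alpha,m}$. Let $\F_1$ consist of the functions
$\Phi_f(\mu)=\ip{\mu^{\otimes n}}{f}$ with $f\in C(E^n)$ and $n\ge0$, where
$C(E^0)=\mathbb{R}$. By the Stone--Weierstrass theorem, $\F_1$ is a dense
subalgebra of $C(\M_1(E))$. For functions outside $\F_1$, the symbol
$\A\Phi$ just denotes the iterated integrals in \eqref{gen}.

We use the Hille--Yosida theorem in the following form
\cite[Chapter~4, Theorem~2.2]{EK}. Suppose that a densely defined linear
operator $A$ on the continuous functions on a compact metric space
satisfies the positive maximum principle, that $A1=0$, and that $1-A$ has
dense range. Then the closure of $A$ generates a Feller semigroup.

\begin{prop}\label{basic}
The closure of $\A$ on $\F_1$ generates a Feller semigroup on
$C(\M_1(E))$. This semigroup has at most one stationary distribution, and a
probability measure $P$ on $\M_1(E)$ is stationary if
\begin{equation}\label{crit}
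\int\A\bigl(\ip{\cdot}{f}^n\bigr)\,dP=0
\qquad\text{for all } f\in C(E),\ n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Let $f\in C(E^n)$, $n\ge1$. For $I\subset\{1,\dots,n\}$, let $f_{I,r}$ be
$f$ with the variables indexed by $I$ set equal to $r$. Expanding the
tensor power gives
\[
\Phi_f((1-u)\mu+u\delta_r)-\Phi_f(\mu)
=\sum_{I\ne\varnothing}u^{|I|}(1-u)^{n-|I|}
\bigl[\Phi_{f_{I,r}}(\mu)-\Phi_f(\mu)\bigr].
\]
The terms with $|I|=1$ vanish on integration against $\mu(dr)$, so both
$u$-integrals in \eqref{gen} converge. The functions
$\int\mu(dr)\Phi_{f_{I,r}}(\mu)$ with $|I|\ge2$ and
$\int m(dr)\Phi_{f_{I,r}}(\mu)$ with $|I|\ge1$ involve at most $n-1$
integrations against $\mu$. Hence
\begin{equation}\label{tri}
\A\Phi_f=\Phi_{R_nf}-\lambda_n\Phi_f
\end{equation}
for a bounded linear map $R_n\colon C(E^n)\to C(E^{n-1})$ and a constant
$\lambda_n$, which is positive because $\theta>0$.

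The positive maximum principle and $\A1=0$ are clear from \eqref{gen}. By
\eqref{tri} and induction on $n$, the range of $1-\A$ contains $\F_1$. So
the closure $\bar\A$ generates a Feller semigroup $(T_t)$. Since
$T_t\Phi-\Phi=\bar\A\int_0^tT_s\Phi\,ds$, a probability measure $P$ is
stationary if and only if $\int\A\Phi\,dP=0$ for all $\Phi\in\F_1$. By
\eqref{tri}, this condition determines $\int\Phi_f\,dP$ recursively in $n$,
and so it determines $P$.

Finally, $f\mapsto\int\A\Phi_f\,dP$ is a bounded linear functional on
$C(E^n)$, invariant under permutations of the variables. If \eqref{crit}
holds, then by polarization it vanishes on all products
$f_1\otimes\cdots\otimes f_n$. These span a dense subspace, so the
functional is zero and $P$ is stationary.
\end{proof}

We recall the two laws appearing in \eqref{P} and \eqref{K}. For
$\nu\in\M_1(E)$, the stable law $Q_{\alpha,\nu}$ on nonnull finite measures
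is defined by
\begin{equation}\label{stable}
E^{Q_{\alpha,\nu}}\bigl[e^{-\ip{\eta}{g}}\bigr]=e^{-\ip{\nu}{g^\alpha}}
\qquad\text{for bounded Borel } g\ge0.
\end{equation}
The Dirichlet law $\D_m$ on $\M_1(E)$ is defined by its finite-dimensional
distributions \cite{Ferguson}. For each finite Borel partition $(E_i)$ of
$E$, the vector $(\nu(E_i))_i$ is distributed as
$(\gamma_i/\sum_j\gamma_j)_i$, where the $\gamma_i$ are independent
standard gamma variables of shapes $m(E_i)$, and $\gamma_i=0$ if
$m(E_i)=0$.

\begin{theorem}[Handa \cite{H}]\label{main}
For every $0<\alpha<1$ and every nonnull finite Borel measure $m$ on $E$,
the Markov process generated by $\A_{\alpha,m}$ has exactly one stationary
distribution, namely the measure $P_{\alpha,m}$ in \eqref{P}.
\end{theorem}

The next three lemmas establish \eqref{I1}--\eqref{I3}. Let $B_{++}(E)$ be
the set of bounded Borel functions on $E$ with positive infimum.

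\begin{lemma}\label{L1}
Identity \eqref{I1} holds for every $g\in B_{++}(E)$ with
$\sup g<2\inf g$.
\end{lemma}

\begin{proof}
Put $w=g/\ip{\mu}{g}-1$, so that $\sup|w|<1$ and $\ip{\mu}{w}=0$. Then
\[
\log\ip{(1-u)\mu+u\delta_r}{g}-\log\ip{\mu}{g}=\log(1+uw(r)).
\]
In the first term of \eqref{gen} we may subtract $uw(r)$, whose
$\mu$-integral is zero. Fubini's theorem and Lemma~\ref{beta} then give
\[
\alpha(\alpha+1)\bigl(\A\log\ip{\cdot}{g}\bigr)(\mu)
=1-\ip{\mu}{(1+w)^{1+\alpha}}+\ip{m}{(1+w)^\alpha}-\theta,
\]
which is $H_\alpha(\mu,g)$.
\end{proof}

\begin{lemma}\label{L2}
For each $\nu\in\M_1(E)$, $K_\nu$ is a probability measure, and \eqref{I2}
holds for every $g\in B_{++}(E)$.
\end{lemma}

\begin{proof}
Since $\Gamma(\alpha+1)x^{-\alpha}
=\alpha\int_0^\infty v^{\alpha-1}e^{-vx}\,dv$, it follows from \eqref{K}
and \eqref{stable} that
\begin{equation}\label{MK}
\begin{split}
\int\frac{K_\nu(d\mu)}{\ip{\mu}{g}^\alpha}
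&=\Gamma(\alpha+1)\,E^{Q_{\alpha,\nu}}\bigl[\ip{\eta}{g}^{-\alpha}\bigr]\\
&=\alpha\int_0^\infty v^{\alpha-1}e^{-v^\alpha\ip{\nu}{g^\alpha}}\,dv
=\frac1{\ip{\nu}{g^\alpha}}.
\end{split}
\end{equation}
The case $g=1$ shows that $K_\nu$ has mass one. Replace $g$ in \eqref{MK}
by $g+\varepsilon g^{1+\alpha}$ and differentiate at $\varepsilon=0$, which
is allowed because $g$ is bounded above and away from zero. This gives
\begin{equation}\label{MK2}
\int K_\nu(d\mu)\,\frac{\ip{\mu}{g^{1+\alpha}}}{\ip{\mu}{g}^{1+\alpha}}
=\frac{\ip{\nu}{g^{2\alpha}}}{\ip{\nu}{g^\alpha}^2}.
\end{equation}
Integrating \eqref{H} by means of \eqref{MK} and \eqref{MK2} yields
\eqref{I2}.
\end{proof}

\begin{lemma}\label{L3}
Identity \eqref{I3} holds for every $k\in B_{++}(E)$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $k$ takes a constant value
$k_i>0$ on each cell $E_i$ of a finite Borel partition. Cells of
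$m$-measure zero contribute nothing and are discarded. Put $m_i=m(E_i)$,
and realize $\nu(E_i)$ as $\gamma_i/S$ with $S=\sum_i\gamma_i$, as above.
The function
\[
F(\gamma):=\frac{S}{\sum_ik_i\gamma_i}=\frac1{\ip{\nu}{k}}
\]
is bounded, and so is each $\gamma_i\partial_iF$. Since
$(x^{m_i}e^{-x})'=(m_i-x)x^{m_i-1}e^{-x}$, integration by parts in
$\gamma_i$ gives
$\mathbb{E}[\gamma_i\partial_iF]=\mathbb{E}[(\gamma_i-m_i)F]$. Multiplying
by $k_i$ and summing over $i$, we obtain
\[
\mathbb{E}\biggl[1-\frac{\ip{\nu}{k^2}}{\ip{\nu}{k}^2}\biggr]
=\mathbb{E}\biggl[S-\frac{\ip{m}{k}}{\ip{\nu}{k}}\biggr].
\]
As $\mathbb{E}[S]=\theta$, this is \eqref{I3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{L2}, $P:=P_{\alpha,m}$ is a probability measure. By
Proposition~\ref{basic} it suffices to check \eqref{crit}, and by
homogeneity we may take $\|f\|_\infty\le1$. For $|t|<1/3$, the function
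$g=1-tf$ satisfies the hypothesis of Lemma~\ref{L1}. The three lemmas give
\begin{equation}\label{zero}
\alpha(\alpha+1)\int\A\log\ip{\cdot}{g}\,dP
=\int H_\alpha(\cdot,g)\,dP
=\int\D_m(d\nu)\,H_1(\nu,g^\alpha)=0.
\end{equation}

It remains to expand in $t$. A jump in \eqref{gen} changes $\ip{\mu}{f}$ by
$u(f(r)-\ip{\mu}{f})$, which has modulus at most $2u$ and has mean zero
under $\mu(dr)$. Taylor's formula therefore shows that
\[
\bigl\|\A\bigl(\varphi(\ip{\cdot}{f})\bigr)\bigr\|_\infty
\le2\|\varphi''\|_\infty+2\theta\|\varphi'\|_\infty,
\qquad\varphi\in C^2([-1,1]).
\]
The series $-\log(1-tx)=\sum_{n\ge1}t^nx^n/n$ converges in $C^2([-1,1])$,
so $\A$ may be applied and integrated term by term. Thus \eqref{zero}
becomes
\[
\sum_{n=1}^\infty\frac{t^n}{n}\int\A\bigl(\ip{\cdot}{f}^n\bigr)\,dP=0,
\qquad|t|<1/3.
\]
Every coefficient of this power series vanishes, which is \eqref{crit}.
\end{proof}

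\begin{rems}
(i) Taking $E=\{r_1,r_2\}$ and $m=c_1\delta_{r_1}+c_2\delta_{r_2}$ gives
the two-type result \cite[Theorem~2.4]{H}, with no separate argument.

(ii) The identities also explain the form of \eqref{P}. The Fleming--Viot
diffusion generator sends $\varphi(\ip{\nu}{k})$ to
\[
\tfrac12\bigl(\ip{\nu}{k^2}-\ip{\nu}{k}^2\bigr)\varphi''(\ip{\nu}{k})
+\tfrac12\bigl(\ip{m}{k}-\theta\ip{\nu}{k}\bigr)\varphi'(\ip{\nu}{k}),
\]
and for $\varphi=\log$ this is $\frac12H_1(\nu,k)$. So the kernel $K_\nu$
converts the stationarity equation for the jump process into that for the
diffusion, which is solved by $\D_m$. General integration by parts formulas
for $\D_m$ can be found in \cite{LP}.

(iii) The restriction $\theta>1$ at the intermediate stage of \cite{H}
comes from integrating $\eta(E)^{-\alpha}$ against the equilibrium of the
branching process. Here this weight is integrated only against
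$Q_{\alpha,\nu}$, where its mean is always $1/\Gamma(\alpha+1)$.
\end{rems}

\end{document}
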